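# Solitary states in complex networks: an exact topological criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a node can split off from a synchronized network depends on its position in the graph. For FitzHugh–Nagumo oscillators, numerical work has pointed to a threshold for the minimum degree among the neighbors of the solitary node. Here, we prove a necessary and sufficient condition for robust solitary states of the full network, on every connected graph, for weak coupling and strong time scale separation. If the solitary node speeds up its neighbors, the neighbor of lowest degree sets the pace of the whole cluster, and a two-node reduction becomes exact. In addition, a threshold cascade started at this neighbor must reach every node of the cluster. Next, we prove that the reduction has a sharp degree threshold for an open range of coupling ratios. Finally, we show that this threshold decides the question on complete graphs and nonlocally coupled rings, while on general graphs no neighbor degree is large enough by itself.

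## 1 Introduction

In a solitary state, a few oscillators separate from an otherwise synchronized population [1]. Such states are known for phase oscillators with inertia [2], for oscillatory FitzHugh–Nagumo (FHN) units [3], and for excitable ones [4]. For globally coupled FHN oscillators, numerical continuation has traced them to a fold bifurcation [5]. For inertial phase oscillators on complex networks, an approximate linear response theory relates them to localized network modes [6].

The topological question for FHN networks was raised by Schülen, Mikhailenko, Medeiros and Zakharova [7]. They combined simulations of scale-free networks with numerical continuation of two-node and three-node reductions. At their parameter values, all neighbors of a solitary node need degree at least seven. Their reductions assume that the neighbor of lowest degree is the relevant one, and that the remaining network stays synchronized. This leaves open when the assumptions hold, and whether a condition on neighbor degrees can be sufficient.

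In this work, we answer both questions for the same equations in the weakly coupled relaxation regime. We begin by showing that the interaction between nearly synchronized oscillators becomes one-sided. From this, we derive a necessary and sufficient condition for a robust solitary state on an arbitrary graph, allowing also several non-adjacent solitary nodes (Theorem 1). We then prove the existence of a sharp degree threshold (Theorem 2) and compare different topologies. No step relies on numerical computation.

Several ingredients have earlier sources. The discontinuous phase coupling of relaxation oscillators is due to Izhikevich [8], following the fast threshold modulation of Somers and Kopell [9]. Bottani observed that pulse-coupled groups fire at the rhythm of their fastest member [10], and robust synchronization through weak threshold interactions is studied in [11]. Threshold cascades and the sets that block them come from the theory of contagion [12, 13]. To our knowledge, these ideas have not previously been used to characterize solitary states.

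## 2 Solitary states in weakly coupled networks

We consider a finite, connected, simple undirected graph with $N\ge2$ nodes, adjacency matrix $A_{ij}$ and degrees $d_i$. The dynamics is

$$
\begin{aligned}
\varepsilon\dot u_i&=(1+\sigma\nu_i)\Big(u_i-\frac{u_i^3}{3}-v_i\Big)+\frac{\sigma}{d_i}\sum_jA_{ij}(w_j-w_i),\\
\dot v_i&=(1+\sigma\nu_i)(u_i+a),\qquad w_i=u_i+\gamma v_i .
\end{aligned}\tag{1}
$$

For $\nu_i=0$, this is the model of [7] with $\sigma_u=\sigma>0$ and $\sigma_v=\gamma\sigma$. The mismatches $\nu_i$ serve to test robustness, and we write $|\nu|=\max_i|\nu_i|$. By the symmetry $(u,v,a)\mapsto(-u,-v,-a)$, we take $0\le a<1$ in the oscillatory regime.

For small $\varepsilon$, an isolated unit has an exponentially attracting limit cycle $(u_\varepsilon,v_\varepsilon)$ of period $T_\varepsilon$. As $\varepsilon\to0$, it converges in Hausdorff distance to the singular cycle, and $T_\varepsilon\to T$ [14, 15]. The singular solution $(U,V)$ obeys $V=U-U^3/3$ and $\dot V=U+a$. The activator $U$ jumps from $-1$ to $2$ at $t=0$ and decreases to $1$ during the *spike* $0<t<T_1$. It then jumps to $-2$ and returns to $-1$ at $t=T$. Integration gives

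$$
T_1=\tfrac32-a+(1-a^2)\ln\frac{1+a}{2+a},\qquad T=3+(1-a^2)\ln\frac{1-a^2}{4-a^2}\ge 2T_1 .
$$

We place the time origin of the cycle on its upward jump. Then $v_\varepsilon\to V$ and, away from the jumps, $u_\varepsilon\to U$ locally uniformly. Compact interior parts of the jumps are crossed in time $O(\varepsilon)$.

The phase response of the cycle is the periodic solution $(\varepsilon Q,Z)$ of the adjoint problem

$$
\dot Z=Q,\qquad \varepsilon\dot Q=(u_\varepsilon^2-1)Q-Z,\qquad \varepsilon\dot u_\varepsilon Q+(u_\varepsilon+a)Z=1 .\tag{2}
$$

Let $\Theta$ be the asymptotic phase in time units, let $\theta_i=\Theta(u_i,v_i)-t$ be lifted to the real line, and put $\tau=\sigma t$. With $w_\varepsilon=u_\varepsilon+\gamma v_\varepsilon$, the averaged phase equations are

$$
\frac{d\theta_i}{d\tau}=\nu_i+\frac1{d_i}\sum_jA_{ij}H_\varepsilon(\theta_j-\theta_i),\qquad
H_\varepsilon(\phi)=\frac1{T_\varepsilon}\int_0^{T_\varepsilon}Q(t)\,[w_\varepsilon(t+\phi)-w_\varepsilon(t)]\,dt .\tag{3}
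$$

We use phase reduction in the following standard form [16, 17]. Fix $\varepsilon$ and a small compact trapping neighborhood of the cycle. For small $\sigma$, if all oscillators start in this neighborhood, they remain there. On $\tau$-intervals of fixed length, their phases follow the solution of Eq. (3) with the same starting value, with an error that tends to zero with $\sigma$. This is uniform in the solution, the starting time and $|\nu|\le1$. We fix $\sigma_0(\varepsilon)>0$ such that, for $\sigma<\sigma_0(\varepsilon)$, the error is below $\varepsilon$ on intervals of length $1/\varepsilon$. All solutions below start in the trapping neighborhood.

To describe the limit of $H_\varepsilon$, we take $U$ left-continuous and put $X=U+\gamma V$. The derivative of $1/(U+a)$ over one period is the measure

$$
\mu=z(t)\,dt+m_1\delta_0-m_2\delta_{T_1},\qquad m_1=\frac1{2+a}+\frac1{1-a},\quad m_2=\frac1{1+a}+\frac1{2-a},
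$$

where $z=-\dot U/(U+a)^2$ between the jumps. The density $z$ is positive during the spike and negative afterwards. Both $|z|$ and $|\dot U|$ diverge like the inverse square root of the time left until the next jump. Following [8], we define

$$
H(\phi)=\frac1T\int\,[X(t+\phi)-X(t)]\,\mu(dt).\tag{4}
$$

This function is discontinuous only on $\Sigma=\{0,\pm T_1\}+T\mathbb Z$. It jumps downward at $\pm T_1$, while at the origin

$$
H(0-)=H(0)=0,\qquad H(0+)=h:=\frac{3(m_1+m_2)}{T}>0 .\tag{5}
$$

Off $\Sigma$, it is real analytic. Indeed, on each branch $U$ is analytic in the square root of the time left until the jump. Split the integral at the jumps of $X(t)$ and $X(t+\phi)$. On each piece $[t_-,t_+]$, the substitution $t=t_+-(t_+-t_-)y^2$ makes the integrand analytic in $(y,\phi)$.

We need to control $H_\varepsilon$ inside the discontinuities as well, so we prove the convergence in that form.

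**Lemma 1.** *The functions $H_\varepsilon$ are uniformly bounded for small $\varepsilon$. If $\varepsilon\to0$ and $\phi_\varepsilon\to\phi$, all limit points of $H_\varepsilon(\phi_\varepsilon)$ lie between $H(\phi-)$ and $H(\phi+)$. If moreover $\phi=0$ and $\phi_\varepsilon\le0$, then $H_\varepsilon(\phi_\varepsilon)\to0$.*

*Proof.* We drop the index from $u,v,w$ and fix a small $\eta>0$, on which constants may depend. Let $J_1$ be the time window from $-\eta$ until $u$ reaches $-1+\eta$ on the upward jump. Let $J_2$ run from $T_1-\eta$ until $u$ reaches $1-\eta$ on the downward jump. Let $I$ be the rest of the period, and put $\|Z\|=\max|Z|$.

On $I$, the quantity $u^2-1$ has a positive lower bound, except during a time $O(\varepsilon)$ at the start of each component. Such a bound persists for a further time $\eta/2$. Over longer spans, the integral of $u^2-1$ is close to that of $U^2-1$, which is positive almost everywhere. Hence
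$$\int_t^y(u^2-1)\ge c(y-t)-C\varepsilon\qquad\text{for } t\in I,\ y\ge t .$$
Since $Q$ is periodic, Eq. (2) gives

$$
Q(t)=\frac1\varepsilon\int_t^\infty Z(y)\exp\Big(-\frac1\varepsilon\int_t^y(u^2-1)\Big)dy ,
$$

and therefore $|Q|\le C\|Z\|$ on $I$.

Away from the jumps, $\varepsilon\dot u=u-u^3/3-v\to0$. The last relation in Eq. (2) thus yields $Z=1/(U+a)+o(1+\|Z\|)$. By the bound on $\dot Z=Q$, this extends uniformly to each component of $I$, where at the left end $U$ stands for its value after the jump.

At a zero of $Q$, we have $Z=1/(u+a)$ and $\varepsilon\dot Q=-1/(u+a)$. In the windows, $u+a$ is bounded away from zero. So $\|Z\|$ is bounded, whether the maximum is attained in $I$ or in a window. Consequently, $Q$ is bounded on $I$ and converges weakly to $z$ there. As $w(t+\phi_\varepsilon)\to X(t+\phi)$ boundedly almost everywhere, the contribution of $I$ converges to the corresponding part of Eq. (4).

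For the windows, we write $\approx$ for equality up to errors that vanish when first $\varepsilon\to0$ and then $\eta\to0$. In $J_1$ we have $u+a<0$, so $Q$ has at most one zero, where it turns from negative to positive. At the start of $J_1$ and at this zero, $Z\approx1/(a-1)$. At the end of $J_1$, $Z\approx1/(2+a)$. Thus the negative part of $Q\,dt$ has mass $\approx0$ in $J_1$, and its positive part has mass $\approx m_1$. The same argument in $J_2$, with signs reversed, gives the mass $-m_2$. In particular, $\int|Q|$ is bounded, and so is $H_\varepsilon$.

In $J_1$, we have $w(t)\approx X(0)$, while $w(t+\phi_\varepsilon)$ lies approximately between $X(\phi-)$ and $X(\phi+)$. The analogous statement holds in $J_2$. Whenever both atoms of $\mu$ meet a jump of $X$, they produce jumps of $H$ of the same sign. This proves the second claim. Finally, if $\phi_\varepsilon\le0$ tends to zero, the shifted oscillator has not yet left the fold during either window. Then $w(t+\phi_\varepsilon)\approx w(t)$ in both, which proves the last claim. ∎

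Equation (5) and Lemma 1 say that a neighbor slightly ahead pulls a node forward, whereas a neighbor slightly behind does not hold it back.

We can now define solitary states. Let $S$ be a nonempty set of pairwise non-adjacent nodes, and call its complement $B$ the cluster. For a lag $\phi^*\notin T\mathbb Z$, put

$$
D=\max_{i\in B}\theta_i-\min_{i\in B}\theta_i,\qquad E=\max_{i\in B,\,s\in S}|\theta_i-\theta_s-\phi^*| .
$$

**Definition.** There is a *robust solitary state* on $S$ with lag $\phi^*$ if, for every $\eta>0$, there is $\rho>0$ with the following property. Given $|\nu|\le\rho$ and $\zeta>0$, for all sufficiently small $\varepsilon$ and all $0<\sigma<\sigma_0(\varepsilon)$, every solution of Eqs. (1) with $E(0)\le\rho$ satisfies

$$
E(\tau)\le\eta\quad\text{for all }\tau\ge0,\qquad \limsup_{\tau\to\infty}D(\tau)\le\zeta .
$$

Thus the state persists for all times, on an open set of initial conditions and under small mismatches. Its cluster becomes exactly synchronized as $\varepsilon\to0$.

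## 3 The role of local and global topological features

For $i\in B$, let $\kappa_i=d_i^{-1}\sum_{s\in S}A_{is}$ be the fraction of its neighbors that are solitary. With $q=H(-\phi^*)$, the solitary nodes shift the frequency of node $i$ by $q\kappa_i$. We call the nodes of $B$ that maximize $q\kappa_i$ the *leaders*. For $q\neq0$ they share one value of $\kappa_i$, which we denote by $\kappa$.

We also introduce a *cascade* on $B$. Initially one leader is active. A node $i\in B$ with $k$ active neighbors becomes permanently active if

$$
hk>q(\kappa-\kappa_i)\,d_i .\tag{6}
$$

**Theorem 1.** *Let $\phi^*\notin\Sigma$ and $q\ne0$. If $S$ has more than one node, assume also $H'(\phi^*)>0$. A robust solitary state on $S$ with lag $\phi^*$ exists if and only if both of the following hold:*

**(A)** *The function $F(\phi)=H(\phi)-\kappa H(-\phi)$ changes sign from negative to positive at $\phi^*$.*

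**(B)** *The cascade started at any one leader activates all of $B$.*

Consider a single solitary node $s$, and let $d_n$ be the minimum degree of its neighbors. If $q>0$, the leaders are the neighbors of degree $d_n$, and $\kappa=1/d_n$. The equation $d\phi/d\tau=-F(\phi)$ is then precisely the limiting phase equation of the two-node reduction in [7]. If $q<0$ and $s$ is not adjacent to all other nodes, then $\kappa=0$, and one obtains instead the driven oscillator of [5]. Condition (B) can be checked in one pass through the links for each leader.

*Proof.* We proceed in four steps. A prime on a phase, a lag or $D$ denotes $d/d\tau$.

**Step 1: limit motions.** Take solutions of Eqs. (1) with fixed $\nu$, $\varepsilon\to0$ and $\sigma<\sigma_0(\varepsilon)$. Shift them arbitrarily in time and by a common phase, with $E(0)$ bounded. By Lemma 1 and the choice of $\sigma_0$, a subsequence converges locally uniformly to a Lipschitz function $\theta(\tau)$, which we call a *limit motion*. Locally, it is also a limit of solutions of Eq. (3).

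Choose $\eta_0>0$ so small that, for $E<\eta_0$, the lags stay away from $\Sigma$ and differences within $B$ meet $\Sigma$ only at $0$. Put

$$
r_i=\nu_i+\frac1{d_i}\sum_jA_{ij}H(\theta_j-\theta_i).
$$

For nonempty $W\subseteq B$, let $e_i(W)$ count the neighbors of $i$ in $B\setminus W$. At almost all times with $E<\eta_0$, we claim that

$$
\theta_s'=r_s\quad(s\in S),\qquad \theta_i'\ge r_i\quad(i\in B),\tag{7}
$$

$$
\big(\max_W\theta\big)'\le\max\Big\{r_i+\frac{h\,e_i(W)}{d_i}\;:\;i\in W,\ \theta_i=\max_W\theta\Big\}.\tag{8}
$$

By Lemma 1, each coupling term of Eq. (3) converges to its counterpart in $r_i$, except possibly when $\theta_j=\theta_i$ in the limit. In that case its limit points lie in $[0,h]$. Integration and Fatou's lemma give Eq. (7).

For a solution of Eq. (3), $\max_W\theta$ moves almost always with the velocity of a maximizing node $i$. This node has $\theta_j-\theta_i\le0$ for all $j\in W$. By the last part of Lemma 1, only its neighbors outside $W$ can produce an excess over $r_i$ in the limit. Along any subsequence on which $i$ is fixed, it is also a maximizer for the limit motion. Fatou's lemma now gives Eq. (8).

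Suppose $D=0$ on a time interval. Equation (7) and Eq. (8) with $W=B$ show that the cluster moves with velocity $\max_Br_i$. Its lags $\phi_s$ relative to the solitary nodes therefore obey

$$
\phi_s'=\max_{i\in B}\Big(\nu_i+\frac1{d_i}\sum_{p\in S}A_{ip}H(-\phi_p)\Big)-\nu_s-H(\phi_s).\tag{9}
$$

We decrease $\eta_0$ so that $H(-\phi)$ has the sign of $q$ for $|\phi-\phi^*|\le\eta_0$. For several solitary nodes, we also require $H'>0$ there. If $\nu_s$ is constant on $S$, the differences between the $\phi_s$ then decay exponentially. For equal lags and $\nu=0$, Eq. (9) reduces to $\phi'=-F(\phi)$.

**Step 2: condition (B) synchronizes the cluster.** Let $k_i$ count the neighbors in $B$ that are strictly ahead of $i$. For $E<\eta_0$ and $|\nu|\le\eta_0$, Eq. (5) gives

$$
|r_i-q\kappa_i-hk_i/d_i|\le\omega\qquad(i\in B),
$$

where $\omega\to0$ as $\eta_0\to0$. Consider a time with $D>0$, and let $W\neq B$ be the set of nodes attaining $\min_B\theta$. At almost every such time, each of them moves with velocity $(\min_B\theta)'$.

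Suppose first that some leader lies outside $W$. The first node $i\in W$ activated by its cascade satisfies $q\kappa_i+he_i(W)/d_i>q\kappa$. Here $k_i=e_i(W)$, so by Eq. (7) the minimum moves at least with this velocity, less $\omega$. By Eq. (8), the maximum moves with velocity at most $q\kappa+\omega$.

Suppose instead that all leaders lie in $W$. Then the minimum moves with velocity at least $q\kappa-\omega$. The maximum is attained only at non-leaders, so its velocity is at most $q\kappa_j+\omega$ for some $j$ with $q\kappa_j<q\kappa$.

Only finitely many strict inequalities occur. Hence, for small $\eta_0$, there is $c>0$ with

$$
D'\le-c\quad\text{at almost all times with } D>0,\ E<\eta_0 .\tag{10}
$$

While $E<\eta_0$, the cluster thus synchronizes within time $D(0)/c$ and remains synchronized.

**Step 3: sufficiency.** Assume (A) and (B). For $\nu=0$, Eq. (9) reads $\phi_s'=-F(\phi_s)+O(\max\phi-\min\phi)$, and the error term decays exponentially. By (A), the point with all $\phi_s=\phi^*$ is asymptotically stable.

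Fix $\eta<\eta_0$. Since $D\le2E$ and all velocities are bounded, Eq. (10) shows that $E$ grows at most by a fixed factor before the cluster synchronizes. Afterwards Eq. (9) applies. By asymptotic stability and continuous dependence on $\nu$, we can choose $\rho_0>0$, then $L>0$, then $0<\rho\le\rho_0$ with the following property. Every limit motion with $E(0)\le\rho_0$ and $|\nu|\le\rho$ satisfies

$$
E\le\tfrac34\eta\ \text{ on }[0,2L],\qquad D=0\ \text{ on }[L,2L],\qquad E(L)\le\tfrac12\rho_0 .
$$

Fix such a $\nu$ and $\zeta>0$. For small $\varepsilon$, every solution of Eqs. (1) with $E(0)\le\rho_0$ then satisfies the same bounds with right-hand sides $\eta$, $\zeta$ and $\rho_0$. Otherwise, a sequence of exceptions would converge to a limit motion violating them. Since $E(L)\le\rho_0$, we can repeat the argument from the times $L,2L,\dots$. This gives a robust solitary state.

**Step 4: necessity.** Assume that a robust solitary state exists, and take $\eta<\eta_0$ with its corresponding $\rho$. Let $\zeta\to0$ and send the time shifts to infinity sufficiently fast. For each $|\nu|\le\rho$, we obtain a limit motion on the whole time axis with $D=0$ and $E\le\eta$. We use only mismatches that are constant on $S$. The differences between the lags are then bounded in the past and contract exponentially, so all lags equal one function $\phi(\tau)$.

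If $F$ vanished identically near $\phi^*$, the choice $\nu=\rho$ on $S$ and $\nu=0$ on $B$ would give $\phi'=-\rho$. This contradicts $E\le\eta$. By analyticity, we may therefore take $\eta$ so small that $F$ has no zero in $0<|\phi-\phi^*|\le\eta$. For $\nu=0$, the bounded solution of $\phi'=-F(\phi)$ must converge to a zero, so $F(\phi^*)=0$.

Suppose that (B) fails for a leader $\ell$, and let $W$ be the set that its cascade never activates. Then $\ell\notin W$ and

$$
h\,e_i(W)\le q(\kappa-\kappa_i)\,d_i\qquad\text{for all } i\in W .\tag{11}
$$

Choose $\nu=-\rho$ on $W$ and $\nu=0$ elsewhere. The maximum in Eq. (9) is still attained at $\ell$. Hence $\phi'=-F(\phi)$, so $\phi\to\phi^*$ and the velocity of the cluster tends to $q\kappa$. However, Eqs. (8) and (11) bound this velocity asymptotically by $q\kappa-\rho$. This contradiction proves (B).

If (A) fails, the flow $\phi'=-F(\phi)$ moves away from $\phi^*$ on at least one side. Take $\nu=0$ and start with $D=0$ and equal lags on that side, within $\rho$ of $\phi^*$. By Step 2, the limit motion stays synchronized and follows this flow until $E>\eta$. This contradicts robustness and proves (A). ∎

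With a single leader, the mismatches matter for (B) only in cases of equality in Eq. (6). If Eq. (11) holds strictly, the contradiction arises already for identical oscillators.

We complete the picture for $S=\{s\}$ with the lags left out of Theorem 1. Put $\Omega(\phi)=\max_i\kappa_iH(-\phi)$. Equation (9) does not use $q\neq0$, so

$$
H(\phi^*)=\Omega(\phi^*)\tag{12}
$$

is necessary at every lag outside $\Sigma$.

The lags $\phi^*=\pm T_1$ are never robust if $H_-:=H(\phi^*-)\ne0$. To see this, let $\Omega_\pm$ be the one-sided limits of $\Omega$. Since $H(-\phi)$ jumps upward, either $\Omega_+>\Omega_-$ or both vanish. Hence $H_->\Omega_-$ or $H_-<\Omega_+$.

In the first case, start all lags slightly below $\phi^*$. Up to errors vanishing with $\eta$, node $s$ moves with velocity $H_-$ and the foremost cluster node with velocity at most $\Omega_-$. All lags therefore escape downward. In the second case, start slightly above $\phi^*$. A node attaining $\Omega_+$ then moves at least with this velocity, while by Lemma 1 node $s$ moves at most with velocity $H_-$. The lag of that node escapes upward.

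## 4 Bifurcation analysis

We now show that condition (A) can be met and that it produces a degree threshold. We consider a single solitary node $s$ with minimum neighbor degree $d_n$. The lags $0<|\phi^*|<T_1$, for which the spikes of $s$ and of the cluster overlap in time, will be called *overlapping*. The range of $a$ below includes the value $a=1/2$ used in [7].

**Theorem 2.** *Let $0\le a<\sqrt{2/5}$. There are $0<\gamma_0<\gamma_1$ such that, for $\gamma_0<\gamma<\gamma_1$, the formula*

$$
\frac1{d_c}=\max_{0<\psi<T_1}\frac{H(-\psi)}{H(\psi)}\tag{13}
$$

*defines a number $1<d_c<\infty$, with $d_c\to\infty$ as $\gamma\downarrow\gamma_0$. On every connected graph, the following holds.*

1. *If $d_n\le d_c$, there is no robust solitary state at $s$ with an overlapping lag.*
2. *If $d_n>d_c$, some overlapping lag satisfies (A). Every such lag is negative and has $q>0$. It belongs to a robust solitary state exactly when (B) holds.*

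*For $a=0$, no other lags can occur.*

*Proof.* Write $H=H_u+\gamma H_v$, where $H_u$ and $H_v$ are given by Eq. (4) with $U$ and $V$ in place of $X$. The function $H_v$ is Lipschitz with $H_v(0)=0$. Since $\dot V=U+a$ and $\mu$ has total mass zero,

$$
TH_v'(\phi)=\int U(t+\phi)\,\mu(dt),\qquad H_u(\phi)=H_v'(\phi)-H_v'(0-).
$$

Let $0<\psi<T_1$. The atoms of $\mu$ contribute at least $m_1+m_2$ to $TH_v'(\psi)$, and at most $-(m_1+m_2)$ to $TH_v'(-\psi)$. The density contributes at most $2\int|z|$ in modulus, and

$$
c_0:=m_1+m_2-2\int_0^T|z|\,dt=\frac{12}{4-a^2}-\frac2{1-a^2}>0 .
$$

Thus $\pm TH_v'(\pm\psi)\ge c_0$. It follows that

$$
H_v(\pm\psi)\ge c_0\psi/T,\qquad H(\psi)\ge 2c_0/T\quad\text{for }\gamma\ge0 .\tag{14}
$$

Next, put $\alpha=|U(-\psi)|-1$ and $\beta=U(T_1-\psi)-1$. The atoms contribute $-m_1\alpha-m_2\beta$ to $TH_u(-\psi)$. The speed $|\dot U|=|U+a|/(U^2-1)$ increases along each branch. Therefore, the difference $U(t-\psi)-U(t)$ is at most $\beta$ during the spike and at least $-\alpha$ afterwards. The masses of $|z|$ on these two intervals are $m_2-4/(4-a^2)$ and $m_1-4/(4-a^2)$, respectively. Hence

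$$
TH_u(-\psi)\le-(\alpha+\beta)\le-c\sqrt\psi .\tag{15}
$$

The stable branch comes from the behavior of $H_u$ just after its jump at $-T_1$. We claim that, for small $x>0$,

$$
H_u(-T_1+x)-H_u\big((-T_1)+\big)\ge c\sqrt x .\tag{16}
$$

The atoms change this difference by $O(x)$. In the density term, write $U$ as a step function plus a continuous function $U_c$. The steps contribute to $T$ times the difference the amount

$$
3\int_{T_1-x}^{T_1}z\,dt-3\int_{2T_1-x}^{2T_1}z\,dt .
$$

The first term is at least $c\sqrt x$. The second is positive, because $T_1<2T_1\le T$. The function $U_c$ has locally bounded variation and is $\tfrac12$-Hölder. Its increment over a shift $x$ is therefore $O(x)$ in $L^1$ and $O(x^{1/2})$ in $L^\infty$, hence $O(x^{2/3})$ in $L^3$. Since $z\in L^{3/2}$, it contributes $O(x^{2/3})$. This proves Eq. (16).

Now consider $\Gamma(\psi)=-H_u(-\psi)/H_v(-\psi)$. By Eqs. (14) and (15), it is positive and continuous, and it tends to infinity as $\psi\to0$. It has a finite limit $\gamma_*>0$ as $\psi\to T_1$. By Eq. (16), it takes values below this limit. So $\Gamma$ attains a minimum $\gamma_0\in(0,\gamma_*)$.

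For $\gamma_0<\gamma<\gamma_*$, the function
$$H(-\psi)=H_v(-\psi)\,[\gamma-\Gamma(\psi)]$$
is negative near both ends of $(0,T_1)$ and positive somewhere in between. The maximum in Eq. (13) is therefore attained and positive. By Eq. (14), it tends to zero as $\gamma\downarrow\gamma_0$. We choose $\gamma_1\in(\gamma_0,\gamma_*]$ so that $d_c>1$ on $(\gamma_0,\gamma_1)$.

A positive lag $\psi$ violates Eq. (12), since $\Omega(\psi)\le H(\psi)/d_c<H(\psi)$. A negative lag $-\psi$ has $q=H(\psi)>0$, so $\kappa=1/d_n$ and

$$
F(-\psi)=H(\psi)\Big[\frac{H(-\psi)}{H(\psi)}-\frac1{d_n}\Big].
$$

If $d_n\le d_c$, then $F\le0$ on $(-T_1,0)$ and (A) fails. If $d_n>d_c$, then $F$ is negative near $-T_1$ and positive further to the right. Being analytic, it changes sign from negative to positive at some point. Theorem 1 now gives both statements.

For $a=0$, we have $T_1=T/2$, and the only remaining lag is $T/2$. It was excluded at the end of Sec. 3, because $H(T_1-)>0$. ∎

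When $d_n$ is treated as a continuous parameter, stable and unstable lags are thus born together at $d_c$. This is the counterpart of the fold found numerically in [7].

We next compare topologies for the parameters and overlapping lags of Theorem 2. The cascade rule becomes

$$
k>\frac qh\Big(\frac{d_i}{d_n}-A_{is}\Big),\tag{17}
$$

where $q$ lies between the positive constants $q_-=\inf_{(0,T_1)}H$ and $q_+=\sup_{(0,T_1)}H$.

**Complete graphs.** Every node of $B$ is a leader and needs one active neighbor. A robust solitary state therefore exists exactly when $N-1>d_c$.

**Nonlocally coupled rings.** Let the coupling radius satisfy $R>\max(1,q_+/h)$. The $2R$ neighbors of $s$ need one active neighbor each and form a connected subgraph, so they all become active. Going around the ring, each further node then has at least $R$ active neighbors, which suffices. For any ring size, the exact condition is thus $2R>d_c$. For $\gamma$ close to $\gamma_0$, this inequality already implies the assumption on $R$, so the condition is exact for all radii.

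**Heterogeneous networks.** Call a node of $B$ *light* if $d_i<hd_n/q$. By Eq. (17), one active neighbor activates it. If $B$ is connected and all its nodes are light, (B) holds. Hubs can be admitted too. Suppose that $B$ is connected and has a connected set $C$ of light nodes that contains or touches every leader. If every non-light node has more than a fraction $q/(hd_n)$ of its neighbors in $C$, then (B) holds. Indeed, the cascade activates $C$, then all non-light nodes, and then the rest.

**No local criterion is sufficient.** Take any graph and any node $s$, with $d_n$ as large as we like. Attach a clique of $p\ge hd_n/q_-$ new nodes by a single link, to a node that is neither $s$ nor adjacent to it. The endpoint in the clique has degree $p$, so by Eq. (17) it needs at least two active neighbors. The cascade never enters the clique, and no robust solitary state with an overlapping lag exists at $s$. On a long ring with $2R>d_c$, the link can be placed arbitrarily far from $s$. Hence no neighborhood of $s$ of fixed radius determines whether the state exists.

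**Several solitary nodes.** Under the assumptions of Theorem 1, the same analysis of $F$ applies with $\kappa=\max_i\kappa_i$ in place of $1/d_n$. Every node of the cluster must therefore have less than a fraction $1/d_c$ of solitary neighbors. Counting the links between $S$ and $B$ gives

$$
\sum_{s\in S}d_s=\sum_{i\in B}\kappa_id_i<\frac1{d_c}\sum_{i\in B}d_i .
$$

On a regular graph, such a state has fewer than $N/(1+d_c)$ solitary nodes.

## 5 Discussion

In summary, we have characterized robust solitary states of weakly coupled FHN relaxation oscillators on arbitrary graphs. The minimum neighbor degree enters because the cluster cannot slow down its fastest member. For the states of Theorem 2, this proves the reduction proposed in [7]. It also explains why neither the degree of the solitary node nor the average neighbor degree appears in the threshold. The assumption that the remaining network stays synchronized is a separate, global constraint, and condition (B) is its exact form.

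The results are asymptotic. The coupling must be small depending on $\varepsilon$, and $\varepsilon$ must be small depending on the graph. This order of limits matters for relaxation oscillators [18]. We therefore do not compute the threshold of [7] at $\varepsilon=0.1$, nor the probability of reaching a solitary state from random initial conditions. Finally, when (B) fails, our theorem does not exclude imperfect solitary states whose background retains nonvanishing phase differences. Their classification remains open.
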